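# Instability of all nearly spherical, non-spherical stationary tumors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical free boundary tumor model with a Robin or Dirichlet nutrient condition. Chen and Xing proved that the first bifurcating branch of the three-dimensional quasi-stationary Robin model is linearly unstable. We prove that every non-spherical stationary solution near the ball is linearly and nonlinearly unstable. This holds in every dimension $d\ge3$, in every bounded range of the proliferation parameter, and for the full parabolic model with any diffusion time scale $c\ge0$. The neighbourhood of the ball does not depend on $c$. We also prove that the axisymmetric bifurcation is transcritical at every even mode, and we find all stationary solutions near the first bifurcation point.

## 1. Introduction

Let $d\ge3$, $\gamma>0$, $0<\tilde\sigma<1$ and $0<\beta\le\infty$ be fixed. For $\mu>0$ and $c\ge0$, consider a domain $\Omega(t)\subset\mathbb R^d$, a nutrient concentration $\sigma$ and a pressure $P$ satisfying

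$$
\begin{aligned}
&c\sigma_t-\Delta\sigma+\sigma=0,\qquad -\Delta P=\mu(\sigma-\tilde\sigma)&&\text{in }\Omega(t),\\
&\sigma+\beta^{-1}\partial_\nu\sigma=1,\qquad P=\gamma\kappa,\qquad V_\nu=-\partial_\nu P&&\text{on }\partial\Omega(t).
\end{aligned}\tag{1.1}
$$

Here $\kappa$ is the mean curvature and $V_\nu$ is the outward normal velocity. The case $\beta=\infty$ is the Dirichlet model. The Robin model is due to Friedman and Lam [8]. There is a stationary ball, whose radius $R$ is unique and independent of $\mu$ and $c$.

### Known results

For $d=3$ there are values $\mu_2<\mu_3<\cdots$ such that an axisymmetric branch $r=R+\varepsilon Y_{n,0}+O(\varepsilon^2)$, $\mu=\mu_n(\varepsilon)$, bifurcates from the ball at each $\mu_n$ with $n$ even. See [6, 7] for $\beta=\infty$ and [10] for $\beta<\infty$. Pan and Xing [15] constructed non-axisymmetric branches. The results on the direction and stability of these branches that I know of are as follows.

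* Friedman and Hu [7] proved $\mu_2'(0)<0$ for $d=3$, $\beta=\infty$. They also studied the linear stability of this branch for $c=1$; see the remark after Theorem 3.
* Chen and Xing [3] proved $\mu_2'(0)<0$ for $d=3$, $\beta<\infty$. Their main theorem says that for $c=0$ this branch is linearly unstable for small $\varepsilon\ne0$.
* Zhao and Shi [17] proved that the bifurcations are pitchforks for $d=2$, $\beta=\infty$.

### New results

Let $B$ be the unit ball and $\mathbb S=\partial B$. Let $\mathcal H_n$ be the space of spherical harmonics of degree $n$, with $L^2$ projection $\Pi_n$. Fix $p\in(d,\infty)$ and set
$$X_1=W^{4-1/p,p}(\mathbb S),\qquad X_0=W^{1-1/p,p}(\mathbb S).$$
Thus $C^4\subset X_1\subset C^{3,1-d/p}$. We describe the boundary by $r=R(1+h(\omega))$, and call $h$ *centred* if $\Pi_1h=0$. This only fixes the origin: any domain $C^4$-close to the ball can be centred by a small translation. A *state* is a pair consisting of $h\in X_1$ and the nutrient pulled back to $B$, measured in $W^{2,p}(B)$.

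**Theorem 1.** *For every $M>0$ there is $\delta>0$ with the following property. Let $h$ be a centred stationary solution of (1.1) with $0<\mu\le M$ and $0<\|h\|_{X_1}<\delta$. Then for every $c\ge0$:*

*(a) The linearization at this solution has an eigenvalue with positive real part.*

*(b) Problem (1.1) has a solution on $(-\infty,0]$ that converges exponentially to this stationary solution as $t\to-\infty$ and has nonzero boundary velocity at $t=0$.*

Part (b) is nonlinear instability, even modulo rigid motions. Initial states arbitrarily close to the stationary one evolve into one fixed state, which has positive distance from the set of all stationary states.

The next theorem uses explicit numbers $\mu_n,\tau_n>0$ and $A_n$, defined in (2.4) and (3.4).

**Theorem 2.** *We have $A_n>0$ for all $n\ge2$. For every even $n\ge2$, let $Y=C_n^{(d-2)/2}(\omega_1)$ be the zonal harmonic. The axisymmetric branch $h=\varepsilon Y+O(\varepsilon^2)$ bifurcating at $\mu_n$ is transcritical, with*
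$$\mu_n'(0)=-\mu_n\,\frac{A_n}{\tau_n}\,\frac{\int_{\mathbb S}Y^3}{\int_{\mathbb S}Y^2}<0. \tag{1.2}$$

**Theorem 3.** *(a) Near $(h,\mu)=(0,\mu_2)$, the nonzero centred stationary solutions are exactly the rotations of $d-1$ analytic half-branches. For $j=1,\dots,d-1$ and small $\varepsilon>0$, these are*
$$h=\varepsilon\Big(\omega_1^2+\dots+\omega_j^2-\frac jd\Big)+O(\varepsilon^2),\qquad 
\frac{\mu}{\mu_2}=1-\frac{4A_2}{(d+4)\tau_2}\Big(1-\frac{2j}d\Big)\varepsilon+O(\varepsilon^2).$$
*The $j$-th half-branch is invariant under $O(j)\times O(d-j)$.*

*(b) For $\varepsilon$ small, independently of $c\ge0$, each of these solutions has a real positive eigenvalue. The solution in Theorem 1(b) can be chosen so that its domain does not remain congruent to the stationary domain.*

*(c) Let $c=0$, $j\ne d/2$, and $\varepsilon$ be small. Counted with algebraic multiplicity, the number of eigenvalues with positive real part is $j(j+1)/2$ if $j<d/2$, and $j(j+1)/2-1$ if $j>d/2$. The eigenvalue $0$ has multiplicity $d+j(d-j)$ and comes entirely from rigid motions. The rest of the spectrum has negative real part.*

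In particular, for $d=3$ every stationary solution near the first bifurcation point is axisymmetric. For $c=0$ the prolate ones have exactly one unstable direction, and the oblate ones have exactly two.

**Remark.** As quoted in [3], the paper [7] asserts that for $d=3$, $c=1$, $\beta=\infty$, one half of the first branch is linearly stable under non-radial perturbations. Theorem 3(b) shows that neither half is stable under general perturbations.

The radius $\delta$ may depend on $M$. Nothing is claimed about solutions far from the ball or about $d=2$.

### Methods and credit

The central step is the inequality $A_n>0$. We write $A_n$ as a combination of three positive terms, and the proof needs no machine computation.

Several general ideas come from elsewhere. That a nonzero quadratic term destabilizes symmetry-breaking branches is a principle of Ihrig and Golubitsky [11]. The use of symmetric matrices for mode 2 follows Golubitsky and Schaeffer [9]. Detecting instability by a degree goes back to Sattinger [16]. Section 6 uses Poincaré–Lyapunov series, in the spirit of [2]. The expansion in Section 3 extends the computations for $n=2$, $d=3$ in [3, 7].

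## 2. Bessel quotients and scaling

For $R>0$ and $n\ge0$ put
$$z=R^2,\qquad \Lambda_n=n(n+d-2),\qquad K_n=\Lambda_n-\Lambda_1=(n-1)(n+d-1),$$
$$\phi_n(r)=r^{1-d/2}\frac{I_{n+d/2-1}(Rr)}{I_{n+d/2-1}(R)},\qquad q_n=\frac{R\,I_{n+d/2}(R)}{I_{n+d/2-1}(R)}>0,\qquad \ell_n=\phi_n'(1)=n+q_n .$$
The standard identities for modified Bessel functions give
$$\phi_n''+\frac{d-1}r\phi_n'=\Big(z+\frac{\Lambda_n}{r^2}\Big)\phi_n,\qquad \frac{r\phi_n'(r)}{\phi_n(r)}=\ell_n(rR), \tag{2.1}$$
$$z=q_n(2n+d+q_{n+1})=q_n(n+d-1+\ell_{n+1}). \tag{2.2}$$
We also write
$$g_n=\ell_{n+1}-\ell_n,\qquad J_{ij}=\int_0^1\phi_i\phi_j\,r^{d-3}\,dr,\qquad W_n=d-2+\ell_1+\ell_n=n+d-1+q_1+q_n .$$

**Lemma 4.**

1. *$\ell_j-\ell_i=(\Lambda_j-\Lambda_i)J_{ij}$, and $J_{ij}$ is strictly decreasing in each index.*
2. *$q_j-q_{j+1}=\dfrac{q_{j+1}(g_j+g_{j+1})}{2j+d}=2q_{j+1}J_{j,j+2}$. In particular, $q_j$ is strictly decreasing in $j$, and $0<g_j<1$.*
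3. *$R\,\partial_R\ell_j=z+\Lambda_j-(d-2)\ell_j-\ell_j^2=q_j(1+g_j)$.*
4. *For $n\ge2$, the number $\chi_n=W_n-K_n/(\ell_n-\ell_1)$ satisfies $0\le\chi_n<2$.*

*Proof.* (1) The identity is Green's formula for (2.1). Hence $\ell_j$ is strictly increasing in $j$ at every radius. By the second formula in (2.1), $\phi_j(r)$ is strictly decreasing in $j$ for $0<r<1$.

(2) Equating (2.2) for $j$ and $j+1$ gives $(2j+d)(q_j-q_{j+1})=q_{j+1}(\ell_{j+2}-\ell_j)$. Now use (1), $\Lambda_{j+2}-\Lambda_j=2(2j+d)$, and $g_j=1-(q_j-q_{j+1})$.

(3) The first equality is the Riccati form of (2.1). The second follows from (2.2).

(4) By (3), $\ell_j$ increases with $R$, so $\phi_j(r)\ge r^{\ell_j}$ on $(0,1)$. Hence $J_{1n}\ge1/W_n$, which says $\chi_n\ge0$.

By (3), $R\partial_R(\ell_n-\ell_1)=K_n-W_n(\ell_n-\ell_1)$ and $R\partial_RW_n<2(q_1+q_n)<2(W_n-2)$. Therefore
$$R\partial_R\chi_n=R\partial_RW_n-\chi_n(W_n-\chi_n),$$
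and this is negative wherever $\chi_n=2$. Since $\chi_n\to0$ as $R\to0$, it never reaches $2$. ∎

A ball is stationary exactly when the mean of $\sigma$ is $\tilde\sigma$. By (2.2) this condition reads
$$d+q_1(R)+R/\beta=d/\tilde\sigma .$$
The left side increases strictly from $d$ to $\infty$. From now on $R$ is the unique root.

Measure length in units of $R$, time in units of $T=(d-1)R^3/\gamma$, and pressure in units of $\gamma/((d-1)R)$. Put
$$u=\frac{d\,\sigma}{z\tilde\sigma},\qquad b=\frac1{\beta R}\ge0,\qquad m=\frac{T\tilde\sigma}{d}\,\mu,$$
and write $c$ again for $cz/T$. With $H$ the sum of the principal curvatures, (1.1) becomes
$$
\begin{aligned}
&cu_t-\Delta u+zu=0,\qquad -\Delta P=m(zu-d)&&\text{in }\Omega(t),\\
&u+b\,\partial_\nu u=b+1/q_0,\qquad P=H,\qquad V_\nu=-\partial_\nu P&&\text{on }\partial\Omega(t).
\end{aligned}\tag{2.3}
$$
The stationary ball is now $B$, with nutrient $u_0=\phi_0/q_0$. Note that $u_0'=\phi_1$. Define
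$$\theta_n=\frac{1+b\ell_1}{1+b\ell_n},\quad \tau_n=q_1-\theta_nq_n\quad(n\ge0),\qquad m_n=\frac{nK_n}{\tau_n},\quad \mu_n=\frac{d\,m_n}{T\tilde\sigma}\quad(n\ge2). \tag{2.4}$$

The following lemma is known for $d=3$ [7, 10].

**Lemma 5.** *We have $\tau_0<0=\tau_1$, $\tau_n>0$ for $n\ge2$, and $m_2<m_3<\cdots$.*

*Proof.* We have $\theta_0\ge1=\theta_1$ and $q_0>q_1$, which gives the first claim. For $n\ge2$, Lemma 4 gives
$$\frac{\tau_n}{K_n}=\frac1{n+d-1}\cdot\frac1{n-1}\sum_{j=1}^{n-1}2q_{j+1}J_{j,j+2}+\frac{b\,q_nJ_{1n}}{1+b\ell_n}.$$
This is positive and decreasing in $n$. ∎

## 3. The equation on a fixed domain and its expansion

Let $E$ denote harmonic extension. It is bounded from $X_0$ to $W^{1,p}(B)$ and from $X_1$ to $W^{4,p}(B)$. For small $h\in X_1$, the map $\Theta_h(x)=(1+Eh(x))x$ is a diffeomorphism from $B$ onto $\Omega_h=\{r<1+h\}$. Set
$$\mathsf M_h=(D\Theta_h)^{-\top},\qquad \nabla_h=\mathsf M_h\nabla,\qquad \Delta_h=\nabla_h\cdot\nabla_h,\qquad \mathbf n(h)=\frac{\mathsf M_h^\top\mathsf M_hx}{(1+|\mathsf M_hx|^2-|x|^2)^{1/2}}.$$
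On $\mathbb S$, the operator $\mathbf n(h)\cdot\nabla$ is the pulled-back normal derivative. With $w=((1+h)^2+|\nabla_{\mathbb S}h|^2)^{1/2}$, the curvature is
$$H(h)=\frac{d-1}w-\frac1{1+h}\operatorname{div}_{\mathbb S}\frac{\nabla_{\mathbb S}h}w .$$

For $f\in L^p(B)$, solve $-\Delta_hP=f$, $P|_{\mathbb S}=H(h)$ in $W^{2,p}(B)$, and write
$$-\frac w{1+h}\,\mathbf n(h)\cdot\nabla P\big|_{\mathbb S}=\mathcal C(h)+\mathcal G(h)f .$$
Here $\mathcal C(h)\in X_0$, and $\mathcal G(h):L^p\to X_0$ is bounded and linear. Both are real analytic in $h$. Indeed, the Sobolev spaces containing the coefficients are Banach algebras because $p>d$, and operator inversion is analytic.

Problem (2.3) becomes
$$
\begin{aligned}
&h_t=F(h,u):=\mathcal C(h)+m\,\mathcal G(h)(zu-d),\\
&c\big(u_t-(Eh_t)\,x\cdot\nabla_hu\big)+(z-\Delta_h)u=0&&\text{in }B,\\
&u+b\,\mathbf n(h)\cdot\nabla u=b+1/q_0&&\text{on }\mathbb S .
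\end{aligned}\tag{3.1}
$$
By a solution we mean a strong solution: $h\in C(X_1)\cap C^1(X_0)$ and $u\in C(W^{2,p})$, with $u\in C^1(L^p)$ if $c>0$.

Let $U(h)\in W^{2,p}(B)$ solve the last two equations with $c=0$, and put $\mathcal F(h,m)=F(h,U(h))$. These maps are analytic and $O(d)$-equivariant. For every $c$, the stationary solutions are the zeros of $\mathcal F$.

Stationary solutions are smooth. If $h\in C^{k,\alpha}$ with $k\ge3$, Schauder theory and the condition $\partial_\nu P=0$ give $P\in C^{k,\alpha}$. Then $H(h)=P$ gives $h\in C^{k+2,\alpha}$.

For $n\ge2$ abbreviate $\theta=\theta_n\in(0,1]$ and $\Lambda=\Lambda_n$. Define $k$, $s_n$ and $A_n$ by
$$k=\frac{(d+5)\Lambda/4-(d-1)}{\Lambda-(d-1)}>\frac{d+5}4\ge2, \tag{3.2}$$
$$(1+b\ell_n)s_n=\theta\big(\ell_n+b\phi_n''(1)\big)-\tfrac12\big(\ell_1+b\phi_1''(1)\big)+\tfrac{b\Lambda}2\big(\tfrac12-\theta\big), \tag{3.3}$$
$$A_n=\big(\tfrac12-\theta\big)z+\big(k+\tfrac12\big)q_1+s_nq_n-\big(k-\tfrac{n+d-2}2\big)\theta q_n . \tag{3.4}$$

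**Proposition 6.** *For $Y\in\mathcal H_n$,*
$$\mathcal F_h(0,m)Y=(m\tau_n-nK_n)Y\qquad(n\ge0), \tag{3.5}$$
$$\tfrac12\Pi_n\mathcal F_{hh}(0,m_n)[Y,Y]=m_nA_n\,\Pi_n(Y^2)\qquad(n\ge2). \tag{3.6}$$

*Proof.* Take $h=\varepsilon Y$. The pulled-back nutrient $U(h)$ and the corresponding pressure are smooth in $(\varepsilon,x)$ up to the boundary, by Schauder theory. We may therefore extend them smoothly across the boundary and expand in the original coordinates:
$$u=u_0+\varepsilon u_1+\varepsilon^2u_2+\cdots,\qquad P=P_0+\varepsilon P_1+\varepsilon^2P_2+\cdots .$$
For $i\ge1$ we have $\Delta u_i=zu_i$ in $B$, and $P_i+mu_i$ is harmonic.

In this proof primes are radial derivatives and $\nabla$ is the gradient on $\mathbb S$. On $r=1+\varepsilon Y$,
$$\mathcal F=-P'+\varepsilon r^{-2}\nabla Y\cdot\nabla P,\qquad \partial_\nu u=\frac{u'-\varepsilon r^{-2}\nabla Y\cdot\nabla u}{(1+\varepsilon^2r^{-2}|\nabla Y|^2)^{1/2}},$$
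$$H=d-1+\varepsilon K_nY+\varepsilon^2\Big[(d-1-2\Lambda_n)Y^2-\tfrac{d-3}2|\nabla Y|^2\Big]+O(\varepsilon^3).$$
Since $P_0'=m(r-\phi_1)$, at $r=1$ we have
$$P_0'=0,\qquad P_0''=-mq_1,\qquad P_0'''=-m\big(z-(d-1)q_1\big).$$

*First order.* The boundary conditions are $u_1+bu_1'=-(1+b\ell_1)Y$ and $P_1=K_nY$. Hence
$$u_1=-\theta_n\phi_nY,\qquad P_1=\big[m\theta_n(\phi_n-r^n)+K_nr^n\big]Y. \tag{3.7}$$
The first-order term of $\mathcal F$ is $-P_1'-P_0''Y$, which gives (3.5).

*Second order.* Let $m=m_n$ and $Z=\Pi_n(Y^2)$. The identity $\Delta_{\mathbb S}(Y^2)=2|\nabla Y|^2-2\Lambda Y^2$ gives
$$\Pi_n|\nabla Y|^2=\tfrac\Lambda2Z .$$
So the second-order term of $H$ projects to $-kK_nZ$. At $r=1$, the vanishing of (3.5) and the equation $\Delta P_1=-mzu_1$ give
$$P_1'=mq_1Y,\qquad P_1''=\big[m\theta z+\Lambda K_n-(d-1)mq_1\big]Y .$$

The second-order nutrient condition is
$$u_2+bu_2'+Y(u_1'+bu_1'')+\tfrac12Y^2(u_0''+bu_0''')=b\big(\tfrac12|\nabla Y|^2+\nabla Y\cdot\nabla u_1\big).$$
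By (3.3), it gives $\Pi_nu_2=s_n\phi_nZ$. The second-order pressure condition is $\Pi_n(P_2+YP_1'+\frac12Y^2P_0'')=-kK_nZ$. Hence
$$\Pi_nP_2=-\big[ms_n(\phi_n-r^n)+(kK_n+\tfrac12mq_1)r^n\big]Z .$$

The second-order term of $\mathcal F$ is $-P_2'-YP_1''-\frac12Y^2P_0'''+\nabla Y\cdot\nabla P_1$. Its projection is $Z$ times
$$m\Big[\big(\tfrac12-\theta\big)z+\tfrac{n+d-1}2q_1+s_nq_n\Big]+nK_n\Big(k-\tfrac{n+d-2}2\Big).$$
Substituting $nK_n=m(q_1-\theta q_n)$ gives $mA_n$. ∎

For $d=3$ and $n=2$, formula (3.6) agrees with the coefficient computed in [3].

## 4. The quadratic coefficient is positive

**Proposition 7.** *$A_n>0$ for all $n\ge2$.*

*Proof.* Put $\rho=\ell_n-\ell_1>0$. By (2.1) and Lemma 4(3),
$$D_j:=\phi_j''(1)-\ell_j^2=z+\Lambda_j-(d-1)\ell_j-\ell_j^2=q_jg_j-j. \tag{4.1}$$
Since $b/(1+b\ell_n)=(1-\theta)/\rho$, equation (3.3) becomes
$$s_n=\theta\Big(\ell_n-\frac{\ell_1}2\Big)+\frac{1-\theta}\rho\Big[\theta\Big(D_n-\frac\Lambda2\Big)+\frac\Lambda4-\frac{D_1}2\Big].$$
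Inserting this in (3.4) gives
$$A_n=\theta\,\mathrm I+(1-\theta)^2\,\mathrm{II}+\theta(1-\theta)\,\mathrm{III},$$
where
$$
\begin{aligned}
\mathrm I&=-\frac z2+\Big(k+\frac12\Big)q_1+q_n\Big(\ell_n-\frac{\ell_1}2-k+\frac{n+d-2}2\Big),\\
\mathrm{II}&=\frac z2+\Big(k+\frac12\Big)q_1+\frac{q_n}\rho\Big(\frac\Lambda4-\frac{D_1}2\Big),\\
\mathrm{III}&=\frac z2+\Big(k+\frac12\Big)q_1-\frac{q_n}\rho\Big(\frac\Lambda4-D_n+\frac{D_1}2\Big).
\end{aligned}
$$
As $0<\theta\le1$, it suffices to show that all three terms are positive.

*Term I.* By (2.2),
$$2\,\mathrm I=(2k+1)(q_1-q_n)-q_n(g_n-\rho).$$
Lemma 4(1) gives $g_n/(2n+d-1)<g_{n-1}/(2n+d-3)$, that is,
$$g_n-g_{n-1}<\frac{g_n+g_{n-1}}{2n+d-2}.$$
Using $\rho\ge g_{n-1}$ and Lemma 4(2), we obtain
$$q_n(g_n-\rho)<q_{n-1}-q_n\le q_1-q_n .$$
Thus $\mathrm I>k(q_1-q_n)>0$.

*Term II.* By (4.1) and Lemma 4(2),
$$D_1<q_1(g_0+g_1)=d(q_0-q_1)=d(1-g_0)<d\le\Lambda/2 .$$
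Hence every summand of II is positive.

*Term III.* By (4.1), $D_1-D_n=(W_n+1)\rho-K_n=(1+\chi_n)\rho$. Since $\Lambda=K_n+d-1$,
$$\frac1\rho\Big(\frac\Lambda4-D_n+\frac{D_1}2\Big)=\frac{W_n}4+1+\frac34\chi_n+\frac1{2\rho}\Big(\frac{d-1}2-D_1\Big). \tag{4.2}$$
The inequality $\chi_2\ge0$ says $g_1\ge(d+1)/W_2$, where $W_2=d+1+q_1+q_2$. Therefore
$$\frac{d-1}2-D_1=\frac{d+1}2-q_1g_1\le\frac{(d+1)(W_2-2q_1)}{2W_2}\le\frac{(d+1)^2}{2W_2}.$$
Next, $W_n\le W_2+n-2\le W_2(n+d-1)/(d+1)$. Together with $\chi_n\ge0$ this gives
$$\frac1\rho\le\frac{W_n}{K_n}\le\frac{W_2}{d+1}.$$
Since $\chi_n<2$, the quantity (4.2) is at most $\frac{W_n}4+\frac52+\frac{d+1}4$. On the other hand, (2.2) gives
$$\frac z2=\frac{q_n}2(n+d-1+\ell_{n+1})\ge\frac{q_n}4(W_n+2n+d).$$
Combining these estimates with $k>2$,
$$\mathrm{III}\ge\Big(k+\frac12\Big)q_1+\Big(\frac n2-\frac{11}4\Big)q_n\ge\frac52q_1-\frac74q_n>0 .\qquad∎$$

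## 5. The linearized problem for arbitrary $c$

### The nutrient resolvent

Let $\operatorname{Re}s\ge0$, $f_2\in L^p(B)$ and $f_3\in W^{1,p}(B)$. For small $h$, the problem
$$(s+z-\Delta_h)v=f_2\ \text{ in }B,\qquad v+b\,\mathbf n(h)\cdot\nabla v=bf_3\ \text{ on }\mathbb S \tag{5.1}$$
has a unique solution. With $\langle s\rangle=1+|s|$, it satisfies
$$\langle s\rangle\|v\|_{L^p}+\langle s\rangle^{1/2}\|v\|_{W^{1,p}}+\|v\|_{W^{2,p}}\le C\big(\|f_2\|_{L^p}+\|f_3\|_{W^{1,p}}+\langle s\rangle^{1/2}\|f_3\|_{L^p}\big). \tag{5.2}$$
For $h=0$ and large $|s|$ this is Agmon's classical estimate [13, §3.1]. For bounded $s$ it follows from the Fredholm alternative, since Green's formula gives uniqueness. A Neumann series in these norms extends it to small $h$, uniformly in $s$.

Define $\mathcal R_h(s)f=sv$, where $v$ solves (5.1) with $(f_2,f_3)=(f,0)$. These operators are uniformly bounded on $L^p$, norm continuous in $(h,s)$, and holomorphic in $s$. Also $\mathcal R_h(0)=0$.

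For $f\in C_c^\infty(B)$, the difference $\mathcal R_h(s)f-f$ solves (5.1) with data $((\Delta_h-z)f,0)$. By (5.2) and density,
$$\mathcal R_h(s)f\to f\quad\text{as }|s|\to\infty,\ \text{ uniformly in }h,\ \text{ for each }f\in L^p. \tag{5.3}$$
We set $\mathcal R_h(\infty)=I$.

### Reduction to the boundary

Linearize (3.1) at a stationary state $(h,U)$, where $U=U(h)$. Replacing $\partial_t$ by $\zeta$ and adding data gives
$$
\begin{aligned}
&\zeta\eta-F_h\eta-mz\,\mathcal G(h)v=f_1,\\
&(c\zeta+z-\Delta_h)v=c\zeta\,C_1\eta+C_2\eta+f_2&&\text{in }B,\\
&v+b\,\mathbf n(h)\cdot\nabla v=b(C_3\eta+f_3)&&\text{on }\mathbb S .
\end{aligned}\tag{5.4}
$$
Here
$$C_1\eta=(E\eta)\,x\cdot\nabla_hU,\qquad C_2\eta=(\partial_h\Delta_h)[\eta]\,U,\qquad C_3\eta=-\mathbf n'(h)[\eta]\cdot\nabla U .$$
Since $\nabla U\in W^{1,p}\subset L^\infty$,
$$\|C_1\eta\|_{L^p}+\|C_3\eta\|_{L^p}\le C\|\eta\|_{X_0},\qquad \|C_2\eta\|_{L^p}+\|C_3\eta\|_{W^{1,p}}\le C\|\eta\|_{X_1}. \tag{5.5}$$
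An *eigenvalue* is a number $\zeta$ for which (5.4) with zero data has a nonzero solution.

Put $L=\mathcal F_h(h,m)$ and $\mathcal S(h)=U'(h)-C_1$. The operator $\mathcal S(h)$ maps $X_1$ boundedly to $W^{1,p}$, so it is compact as a map into $L^p$.

The function $U'(h)\eta$ solves the last two equations of (5.4) when $c=0$ and $f_2=f_3=0$. For $\operatorname{Re}\zeta\ge0$, those two equations are therefore equivalent to
$$v=U'(h)\eta-\mathcal R_h(c\zeta)\mathcal S(h)\eta+v_f,$$
where $v_f$ solves (5.1) with $s=c\zeta$. The first equation becomes
$$\mathcal T(\zeta)\eta=f_1+mz\,\mathcal G(h)v_f,\qquad \mathcal T(\zeta):=\zeta-L+mz\,\mathcal G(h)\mathcal R_h(c\zeta)\mathcal S(h). \tag{5.6}$$
So the eigenvalues with $\operatorname{Re}\zeta\ge0$ are the points where $\mathcal T(\zeta)$ has a kernel. The key feature is that $\mathcal T(0)=-L$ for every finite $c$. For $\zeta\ne0$ we also allow $c=\infty$ in the definition of $\mathcal T$.

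**Lemma 8.** *Let $m$ range over a bounded subset of $[0,\infty)$. There are $\delta_0,\zeta_0,C>0$, independent of $m$ and of $c\in[0,\infty]$, with the following property. If $\|h\|_{X_1}<\delta_0$, $\operatorname{Re}\zeta\ge0$ and $|\zeta|\ge\zeta_0$, then $\mathcal T(\zeta):X_1\to X_0$ is invertible and*
$$|\zeta|\|\eta\|_{X_0}+\|\eta\|_{X_1}\le C\|\mathcal T(\zeta)\eta\|_{X_0}. \tag{5.7}$$
*Consequently $L$ has compact resolvent, and every $\mathcal T(\zeta)$ is Fredholm of index zero.*

*Proof.* Let $N$ be the Dirichlet-to-Neumann operator of $B$, so that $N=n$ on $\mathcal H_n$. It is elliptic of order one, and $(1+N)^3:X_1\to X_0$ is an isomorphism.

The spherical multiplier theorem [1] implies
$$\|f(N)\|_{L^p\to L^p}\le C\max_{0\le j\le d}\ \sup_{t\ge0}\,(1+t)^j|f^{(j)}(t)| .$$
Since $f(N)$ commutes with $\Delta_{\mathbb S}$, the same bound holds on $W^{2,p}(\mathbb S)$, and by interpolation on $X_0$. Taking $f(t)=\zeta/(\zeta+(1+t)^3)$ proves invertibility and (5.7) for the operator $\zeta+(1+N)^3$.

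For $Y\in\mathcal H_n$, (3.7) gives $\mathcal S(0)Y=-\theta_n\phi_nY$ and $z\mathcal G(0)\mathcal S(0)Y=-\theta_nq_nY$. By (3.5) and density,
$$\mathcal F_h(0,m)=-N(N-1)(N+d-1)+m\big(q_1+z\mathcal G(0)\mathcal S(0)\big).$$
This differs from $-(1+N)^3$ by a compact operator $X_1\to X_0$, affine in $m$.

Because $X_1$ is reflexive and embeds in $X_0$, every compact operator $\mathcal K$ defined on $X_1$ satisfies $\|\mathcal K\eta\|\le\epsilon\|\eta\|_{X_1}+C_\epsilon\|\eta\|_{X_0}$ for each $\epsilon>0$. Apply this to the difference above and to $\mathcal S(0)$. Use the continuity of $L$ and $\mathcal S$ in $h$, and the uniform bound on $\mathcal R_h$. For $\delta_0$ small we get
$$\big\|\big(\mathcal T(\zeta)-\zeta-(1+N)^3\big)\eta\big\|_{X_0}\le\epsilon\|\eta\|_{X_1}+C_\epsilon\|\eta\|_{X_0},$$
uniformly in $c$ and $\zeta$. A Neumann series now proves invertibility and (5.7).

Taking $c=0$ shows that $\zeta_0-L$ is invertible. Every $\mathcal T(\zeta)$ is a compact perturbation of it. ∎

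**Proof of Theorem 2.** Positivity of $A_n$ is Proposition 7. Restrict $\mathcal F$ to functions invariant under $O(1)\times O(d-1)$. By (3.5) and Lemmas 5 and 8, $\mathcal F_h(0,m_n)$ is then Fredholm of index zero. Its kernel is spanned by $Y$, and its range consists of the functions orthogonal to $Y$. Since $\mathcal F_{hm}(0,m_n)Y=\tau_nY$ is not in the range, the Crandall–Rabinowitz theorem [4] gives the branch.

Projecting the $\varepsilon^2$ term of $\mathcal F=0$ onto $\mathcal H_n$ gives
$$m'(0)\tau_nY+m_nA_n\Pi_n(Y^2)=0,$$
which yields the formula in (1.2).

For $\alpha>0$, the Gegenbauer linearization formula [5, (18.18.22)] writes $(C_n^\alpha)^2$ as $\sum_{l=0}^na_lC^\alpha_{2n-2l}$ with all $a_l>0$. The term $l=n/2$ shows that $\int Y^3>0$. ∎

## 6. From linear to nonlinear instability

**Proposition 9.** *Let $m$ be in a bounded range, and let $h_*$ be a stationary solution that is sufficiently small, independently of $c$. Fix $c\in[0,\infty)$ and suppose there is an eigenvalue with positive real part. Then the conclusion of Theorem 1(b) holds. If $h_*$ and the eigenfunction are invariant under a subgroup of $O(d)$, the solution can be chosen invariant as well.*

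*Proof.* For the last assertion, work throughout with invariant functions. First let $c>0$. Constants may now depend on $c$ and $h_*$.

*Step 1: linear estimates.* By Lemma 8, the eigenvalues in the right half-plane form a bounded set. Choose one, $\lambda$, such that $2\operatorname{Re}\lambda$ exceeds the supremum of their real parts. Let $(\eta,v)$ be an eigenvector, taken real if $\lambda$ is real. Then $\eta\ne0$.

For $\alpha\in\mathbb N_0^2$ set $\zeta_\alpha=\alpha_1\lambda+\alpha_2\bar\lambda$. Then
$$|\alpha|\operatorname{Re}\lambda\le|\zeta_\alpha|\le|\alpha||\lambda|,$$
and $\zeta_\alpha$ is not an eigenvalue when $|\alpha|\ge2$. Only finitely many $\zeta_\alpha$ have modulus below $\zeta_0$. Hence (5.7) holds at all $\zeta_\alpha$ with $|\alpha|\ge2$, with a single constant.

Consider power series in $\xi=(\xi_1,\xi_2)$. Let $\mathbb E$ be the space of series $\mathbf w=\sum_{|\alpha|\ge1}(\eta_\alpha,v_\alpha)\xi^\alpha$, and $\mathbb F$ the space of series $\mathbf f=\sum_{|\alpha|\ge2}(f_{1\alpha},f_{2\alpha},f_{3\alpha})\xi^\alpha$, with finite norms
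$$\|\mathbf w\|_{\mathbb E}=\sum_\alpha\Big(\langle\alpha\rangle\|\eta_\alpha\|_{X_0}+\|\eta_\alpha\|_{X_1}+\langle\alpha\rangle\|v_\alpha\|_{L^p}+\|v_\alpha\|_{W^{2,p}}\Big),$$
$$\|\mathbf f\|_{\mathbb F}=\sum_\alpha\Big(\|f_{1\alpha}\|_{X_0}+\|f_{2\alpha}\|_{L^p}+\|f_{3\alpha}\|_{W^{1,p}}+\langle\alpha\rangle^{1/2}\|f_{3\alpha}\|_{L^p}\Big).$$
Solving (5.4) coefficientwise with $\zeta=\zeta_\alpha$ defines a bounded operator $\mathcal J:\mathbb F\to\mathbb E$. Indeed, (5.2), (5.6) and (5.7) bound $\eta_\alpha$. Then (5.2) and (5.5) bound $v_\alpha$.

*Step 2: nonlinear terms.* In (3.1) substitute $(h,u)=(h_*,U(h_*))+\mathbf w$, and replace $\partial_t$ by
$$\mathcal D=\lambda\xi_1\partial_{\xi_1}+\bar\lambda\xi_2\partial_{\xi_2}.$$
The result is (5.4), coefficientwise, with data $\mathcal N(\mathbf w)$. The three components of $\mathcal N$ are the terms of order at least two in $\mathbf w$ of
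$$F(h,u),\qquad c\,(E\mathcal Dh)\,x\cdot\nabla_hu+\Delta_hu,\qquad -\mathbf n(h)\cdot\nabla u .$$
We claim that $\mathcal N:\mathbb E\to\mathbb F$ is analytic near $0$.

By Cauchy products, a bounded multilinear map between Banach spaces acts with the same norm on series with absolutely summable coefficients. The first two expressions are analytic functions of $(h,\mathcal Dh,u)\in X_1\times X_0\times W^{2,p}$, with values in $X_0$ and $L^p$. This proves the claim for them.

For the third expression, the series with
$$\sum_{|\alpha|\ge0}\big(\|a_\alpha\|_{C^1(\bar B)}+\langle\alpha\rangle^{1/2}\|a_\alpha\|_{C(\bar B)}\big)<\infty$$
form a Banach algebra. It acts boundedly by multiplication on series with the norm used for $f_3$. It contains $Eh$ and $\nabla Eh$, by Sobolev embedding and
$$\langle\alpha\rangle^{1/2}\|E\eta_\alpha\|_{W^{2,p}}\le C\big(\langle\alpha\rangle\|E\eta_\alpha\|_{W^{1,p}}+\|E\eta_\alpha\|_{W^{3,p}}\big).$$
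The Neumann and binomial series defining $\mathbf n(h)$ converge in this algebra when $h_*$ and $\mathbf w$ are small. The smallness required of $h_*$ involves neither $c$ nor $\lambda$. Finally, $\nabla u$ has finite $f_3$-norm, by interpolation between $L^p$ and $W^{2,p}$. This proves the claim.

*Step 3: the solution.* We have $\mathcal N(0)=0$ and $\mathcal N'(0)=0$. For small $\epsilon>0$, the contraction principle therefore gives a unique small solution of
$$\mathbf w=\epsilon\big[(\eta,v)\xi_1+(\bar\eta,\bar v)\xi_2\big]+\mathcal J\mathcal N(\mathbf w).$$
By uniqueness, $\mathbf w$ is unchanged when we conjugate its coefficients and interchange $\xi_1$ and $\xi_2$. Setting $\xi=(e^{\lambda t},e^{\bar\lambda t})$ for $t\le0$ gives a real solution of (3.1). It converges exponentially to the stationary state as $t\to-\infty$, and
$$h(t)=h_*+2\epsilon\operatorname{Re}(e^{\lambda t}\eta)+O(e^{2t\operatorname{Re}\lambda}).$$
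So $h$ is not constant. After a time shift, $h_t(0)\ne0$.

If $c=0$, the system is $h_t=\mathcal F(h,m)$ with $u=U(h)$. The same proof applies with $v_\alpha$, $f_{2\alpha}$ and $f_{3\alpha}$ omitted. ∎

## 7. The first bifurcation: proof of Theorem 3

### Part (a)

Identify $\mathcal H_2$ with the traceless symmetric matrices through $Y_Q(\omega)=\omega\cdot Q\omega$. A subscript $0$ on a matrix denotes its traceless part. We have $\Delta(x\cdot Qx)^2=8\,x\cdot Q^2x$, and $\Delta(|x|^2f)=(2d+8)f$ for every harmonic quadratic form $f$. Hence
$$\Pi_2(Y_Q^2)=\frac4{d+4}\,Y_{(Q^2)_0}.$$
Put
$$y=\tau_2(m-m_2),\qquad a=\frac{4m_2A_2}{d+4}>0 .$$

By (3.5) and Lemma 5, the kernel of $\mathcal F_h(0,m_2)$ is $\mathcal H_1\oplus\mathcal H_2$. The eigenvalue $0$ is semisimple, and all other eigenvalues are negative.

Write a centred $h$ as $Y_Q+\psi$ with $\Pi_1\psi=\Pi_2\psi=0$. By the implicit function theorem, the equation $(I-\Pi_1-\Pi_2)\mathcal F=0$ has a unique small solution $\psi(Q,y)=O(|Q|^2)$. It is analytic and equivariant.

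Since $Y_Q$ is even under $\omega\mapsto-\omega$, so are $\psi$ and $\mathcal F$. Thus $\Pi_1\mathcal F=0$ holds automatically. By Proposition 6, the remaining equation $\Pi_2\mathcal F=0$ reads
$$\Phi(Q,y)=yQ+a(Q^2)_0+O(|Q|^3+|y||Q|^2)=0, \tag{7.1}$$
where $\Phi$ is analytic and equivariant under conjugation.

We may assume $Q=\operatorname{diag}(x_1,\dots,x_d)$. By equivariance, $\Phi=\operatorname{diag}(\Phi_1,\dots,\Phi_d)$, and $\Phi_i=\Phi_l$ whenever $x_i=x_l$. So the left side of the next identity vanishes on three distinct hyperplanes, and we can write
$$\Phi_1(x_2-x_3)+\Phi_2(x_3-x_1)+\Phi_3(x_1-x_2)=(x_1-x_2)(x_1-x_3)(x_2-x_3)\,\Xi(x,y)$$
with $\Xi$ analytic. Comparing cubic terms at $y=0$ gives $\Xi(0,0)=a\ne0$. Therefore no small solution $Q$ has three distinct eigenvalues.

It follows that every small nonzero solution is conjugate to $\varepsilon Q_j$, where
$$\varepsilon>0,\qquad Q_j=\operatorname{diag}(I_j,0)-\tfrac jdI,\qquad 1\le j\le d-1 .$$
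The matrix $\Phi(\varepsilon Q_j,y)$ is invariant under $G_j=O(j)\times O(d-j)$, so it is a multiple of $Q_j$. Since $(Q_j^2)_0=(1-2j/d)Q_j$, equation (7.1) reduces to
$$y+a(1-2j/d)\varepsilon+O(\varepsilon^2+|y\varepsilon|)=0 .$$
This has a unique analytic solution $y(\varepsilon)$, which proves (a).

### Part (c)

Let $L_\varepsilon$ be the operator $L$ along the $j$-th half-branch. By Lemma 8 and analytic perturbation theory [12, Ch. II and VII], its spectrum in the closed right half-plane belongs, for small $\varepsilon$, to the group of eigenvalues issuing from $0$.

The operator $L_\varepsilon$ preserves parity under $\omega\mapsto-\omega$. On odd functions the group has multiplicity $d$, and translations supply $d$ independent null vectors.

On even functions the eigenvalues of the group are $\varepsilon\varkappa+o(\varepsilon)$, where $\varkappa$ runs through the eigenvalues of $\Pi_2\,\partial_\varepsilon L_\varepsilon|_{\varepsilon=0}$ on $\mathcal H_2$. By (3.5) and the polarization of (3.6), this operator is
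$$Q\mapsto a\Big[(Q_jQ+QQ_j)_0-\Big(1-\frac{2j}d\Big)Q\Big].$$
It acts as a scalar on each of the following subspaces.

| Subspace | Dimension | $\varkappa$ |
|---|---|---|
| Multiples of $Q_j$ | $1$ | $a(1-2j/d)$ |
| Traceless upper block | $j(j+1)/2-1$ | $a$ |
| Traceless lower block | $(d-j)(d-j+1)/2-1$ | $-a$ |
| Off-diagonal blocks | $j(d-j)$ | $0$ |

The stabilizer of the solution is exactly $G_j$, so rotations supply $j(d-j)$ independent null vectors. When $j\ne d/2$, these account for all eigenvalues with $\varkappa=0$. Counting signs proves (c).

### Part (b)

Choose a symmetry class $V$ of functions as follows.

* If $j=1$, let $V$ consist of the $G_1$-invariant functions.
* If $j\ge2$, let $V$ consist of the functions that are even in every coordinate and change sign when $\omega_1$ and $\omega_2$ are interchanged.

Both $L_\varepsilon$ and $\mathcal T(\lambda)$ commute with $G_j$, so they preserve $V$. We have $V\cap\mathcal H_1=\{0\}$. The space $V\cap\mathcal H_2$ is spanned by $Y_{Q_1}$ in the first case and by $\omega_1^2-\omega_2^2$ in the second. The corresponding values of $\varkappa$ are $a(1-2/d)$ and $a$, and both are positive.

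Hence, for small $\varepsilon>0$, the operator $L_\varepsilon|_V$ has exactly one eigenvalue in the closed right half-plane. This eigenvalue is simple, real, and lies in $(0,\zeta_0)$. None of these statements involves $c$.

Now fix $c\in[0,\infty)$. On the real space $V\cap X_0$ consider
$$\mathcal B(\lambda)=\mathcal T(\lambda)(\zeta_0-L_\varepsilon)^{-1},\qquad 0\le\lambda\le\zeta_0 .$$
This is a continuous family of compact perturbations of the identity. Recall that an invertible operator $I-\mathcal K$, with $\mathcal K$ compact, has Leray–Schauder degree $(-1)^l$, where $l$ is the total multiplicity of the real eigenvalues of $\mathcal K$ greater than $1$ [14].

At $\lambda=\zeta_0$, decreasing $c$ to $0$ deforms $\mathcal B$ to the identity. By Lemma 8 the operators stay invertible, so the degree is $+1$.

At $\lambda=0$ we have
$$\mathcal B(0)=I-\zeta_0(\zeta_0-L_\varepsilon)^{-1}.$$
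This operator is invertible. Its degree is $-1$, because $L_\varepsilon|_V$ has exactly one eigenvalue in $(0,\zeta_0)$.

Therefore $\mathcal T(\lambda)$ has a null vector in $V$ for some $\lambda\in(0,\zeta_0)$. This is the required positive eigenvalue.

The null vector is even in every coordinate. Proposition 9 thus gives a solution with non-constant domain $\Omega(t)$, symmetric under all coordinate reflections, that converges to the stationary domain $\Omega_*$ as $t\to-\infty$.

Suppose every $\Omega(t)$ were congruent to $\Omega_*$. All centroids are at the origin, so the congruences are orthogonal maps. The inertia matrix $\int_{\Omega(t)}x\otimes x\,dx$ is diagonal, continuous in $t$, and has constant spectrum. It therefore equals the inertia matrix of $\Omega_*$.

That matrix is $G_j$-invariant, with traceless part $C\varepsilon Q_j+O(\varepsilon^2)$ for some $C>0$. So its stabilizer is $G_j$. Each congruence then lies in $G_j$, and $\Omega(t)=\Omega_*$ for all $t$. This contradiction completes the proof. ∎

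## 8. Proof of Theorem 1

By Proposition 9 it suffices to prove (a). Suppose (a) fails for every $\delta$. Then there are nonzero centred stationary solutions $h^{(i)}\to0$, with bounded parameters $m^{(i)}>0$ and with $c^{(i)}\ge0$, that have no eigenvalue in $\operatorname{Re}\lambda>0$. Passing to a subsequence, assume
$$m^{(i)}\to m\in[0,\infty),\qquad c^{(i)}\to c\in[0,\infty].$$

**Case $m<m_2$.** Let
$$\Psi(h)=\int_{\Omega_h}\big(z\,U(h)\circ\Theta_h^{-1}-d\big)\,dx .$$
By the divergence theorem and $m^{(i)}>0$, we have $\Psi(h^{(i)})=0$. Also $\Psi(0)=0$. From (3.7) and $zu_0(1)-d=q_1$ we get $\Psi'(0)\eta=\tau_0\int_{\mathbb S}\eta$.

Consider the map
$$h\mapsto(I-\Pi_0-\Pi_1)\mathcal F(h,m)+\Psi(h)$$
between the centred subspaces of $X_1$ and $X_0$. By (3.5) and Lemmas 5 and 8, its derivative at $0$ is invertible, also when $m=0$. By the implicit function theorem, $0$ is its only small zero for all parameters near $m$. Hence $h^{(i)}=0$ for large $i$, a contradiction.

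**Case $m=m_2$.** This contradicts Theorem 3(a) and (b).

**Case $m>m_2$.** Let $\mathcal T_i$ be the operator (5.6) for $(h^{(i)},m^{(i)},c^{(i)})$, and let $\mathcal T_*$ be the operator for $(0,m,c)$. Then $\mathcal T_i\to\mathcal T_*$ in operator norm, locally uniformly in $\operatorname{Re}\lambda>0$. For $c=\infty$ this uses (5.3) and the compactness of $\mathcal S(0)$.

By separation of variables, $\mathcal T_*(\lambda)$ acts on $\mathcal H_2$ as a scalar. For $\lambda>0$ this scalar is real and continuous, and it tends to $+\infty$ as $\lambda\to\infty$. Its limit as $\lambda\downarrow0$ is
$$-\tau_2(m-m_2)\quad\text{if }c<\infty,\qquad -\tau_2(m-m_2)-m\theta_2q_2\quad\text{if }c=\infty .$$
Both values are negative. So $\mathcal T_*(\lambda_*)$ vanishes on $\mathcal H_2$ for some $\lambda_*>0$.

By Lemma 8 and the analytic Fredholm theorem, $\mathcal T_*$ is invertible on a small circle around $\lambda_*$. Hence the inverses $\mathcal T_i^{-1}$ are uniformly bounded on that circle for large $i$. By assumption they are holomorphic inside it, so the maximum principle bounds $\mathcal T_i(\lambda_*)^{-1}$ uniformly. This contradicts $\mathcal T_i(\lambda_*)Y\to0$ for $0\ne Y\in\mathcal H_2$. ∎
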